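\documentclass[leqno]{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\kk}{{\bf k}}
\newcommand{\tG}{\widetilde G}
\newcommand{\tU}{\widetilde U}
\newcommand{\tR}{\widetilde R}

\begin{document}
\title{First Fundamental Theorem for covariants of $G_2$ and $Spin_7$,
and two converse theorems.}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\bf Abstract.} Let $G$ be $G_2$ acting on $V=\kk^7$ or $Spin_7$ acting on
$V=\kk^8$. For any number of vectors from $V$, we find a minimal system of
generators of the algebra of covariants, that is, of the invariants of a maximal
unipotent subgroup of $G$. The generators have degree at most 4, and their
weights are zero or fundamental. We then prove that $SL_n$, $Sp_{2r}$,
$SO_{2r+1}$, $G_2$ and $Spin_7$ are the only irreducible connected semisimple
linear groups for which the modules of covariants multiply surjectively. We also
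show that Shmel'kin's theorem on covariants characterizes the classical groups.

\vspace{0.5cm}

\section{Main theorems.}\label{main}

The ground field $\kk$ is algebraically closed of characteristic zero. Let
$G\subseteq GL(V)$ be a connected semisimple group, $U$ a maximal unipotent
subgroup, and $T$ a maximal torus normalizing $U$. We write $R(\chi)$ for the
simple $G$-module with highest weight $\chi$. Let $W=lV$ be the space of tuples
$(x_1,\dots,x_l)$ of vectors. The {\it algebra of covariants} is graded by the
dominant weights of $G$:
$$\kk[W]^U=\bigoplus_\chi M_\chi .$$
Here $M_0=\kk[W]^G$, and $M_\chi$ is identified with the $M_0$-module of
equivariant polynomial maps $W\to R(\chi)^*$. A First Fundamental Theorem for
covariants gives minimal generators of this algebra for all $l$ at once.

For the classical groups such a theorem was proved by Shmel'kin \cite{sh}: the
generators are invariants and alternating multilinear forms. For $G_2$ and
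$Spin_7$, Schwarz \cite{sch} found the generators and relations of $M_0$, and
Zubkov and Shestakov \cite{zs} carried his generators over to odd characteristic.
By adding one or two auxiliary vectors, one can extract from Schwarz's theorem
the modules $M_\chi$ with $R(\chi)$ in $V$ or $\wedge^2V$. To our knowledge, the
whole algebra has not been described for these groups.

\begin{theorem}\label{generators}
Let $G=G_2$, $V=\kk^7$, or $G=Spin_7$, $V=\kk^8$. For every $l$, the set
${\cal M}$ listed below is a minimal system of homogeneous generators of
$\kk[W]^U$. In particular, this algebra is generated by invariants and covariants
of fundamental weights, all of degree at most $4$.
\end{theorem}

Set $n=\dim V$. In both cases $G$ preserves a nondegenerate symmetric form $Q$
and a nonzero alternating 4-form $\omega_4$. The group $G_2$ also preserves a
nonzero alternating 3-form $\omega_3$. These forms are unique up to scalars.
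Define products on $V$ by
$$Q(\{x,y,z\},u)=\omega_4(x,y,z,u),\qquad Q(x\times y,u)=\omega_3(x,y,u),$$
the second one for $G_2$ only. Let $\xi\in V^*$ be a highest vector, and let
$\eta\in V^*$ be a weight vector whose weight differs from that of $\xi$ by a
simple root. Put
$$[x,y]=\xi(x)\eta(y)-\xi(y)\eta(x).$$

The group $GL_l$ acts on $W$ and commutes with $G$. Each polynomial below is a
highest vector for $GL_l$. Its multidegree is a partition, which we call its
{\it type}. The set ${\cal M}$ consists of a basis of the simple $GL_l$-module
generated by each of these polynomials. Those that involve more than $l$ vectors
are omitted.

\vspace{0.2cm}

A) Let $G=G_2$, with $\dim R(\varphi_1)=7$ and $\dim R(\varphi_2)=14$. We take:

\noindent$\bullet$ in weight $0$: \ $Q(x_1,x_1)$, \ $\omega_3(x_1,x_2,x_3)$, \
$\omega_4(x_1,x_2,x_3,x_4)$;

\noindent$\bullet$ in weight $\varphi_1$: \ $\xi(x_1)$, \ $\xi(x_1\times x_2)$, \
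$\xi(\{x_1,x_2,x_3\})$;

\noindent$\bullet$ in weight $\varphi_2$: \ $[x_1,x_2]$, \ $[x_1,x_1\times x_2]$, \
$[x_1,\{x_1,x_2,x_3\}]$.

\vspace{0.2cm}

B) Let $G=Spin_7$, with $R(\varphi_1),R(\varphi_2),R(\varphi_3)$ of dimensions
$7,21,8$. Let $\gamma$ be a highest vector of the summand $R(\varphi_1)$ of
$\wedge^2V^*$, and let $q$ be the alternation of $\gamma(x_1,\{x_2,x_3,x_4\})$.
We take:

\noindent$\bullet$ in weight $0$: \ $Q(x_1,x_1)$, \ $\omega_4(x_1,x_2,x_3,x_4)$;

\noindent$\bullet$ in weight $\varphi_1$: \ $\gamma(x_1,x_2)$, \ $q(x_1,x_2,x_3,x_4)$;

\noindent$\bullet$ in weight $\varphi_2$: \ $[x_1,x_2]$, \ $[x_1,\{x_1,x_2,x_3\}]$;

\noindent$\bullet$ in weight $\varphi_3$: \ $\xi(x_1)$, \ $\xi(\{x_1,x_2,x_3\})$.

\vspace{0.2cm}

Thus for these two groups every equivariant map from $W$ to a simple module is a
combination, with invariant coefficients, of Cartan products of the six basic
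maps of nonzero weight and their polarizations. The next two theorems determine
all groups for which the answer has this shape, or the shape found in \cite{sh}.
In both, $G\subseteq GL(V)$ is a nontrivial connected semisimple group acting
irreducibly.

\begin{theorem}\label{cartan}
The equality $M_\chi M_{\chi'}=M_{\chi+\chi'}$ holds for all $l$ and all dominant
weights $\chi,\chi'$ of $G$ if and only if $G$ is $SL(V)$, $Sp(V)$, $SO(V)$ with
$\dim V$ odd, or one of the two groups of Theorem~\ref{generators}.
\end{theorem}

\begin{theorem}\label{converse}
The algebra $\kk[lV]^U$ is generated for all $l$ by $\kk[lV]^G$ and alternating
multilinear covariants if and only if $G$ is $SL(V)$, $Sp(V)$ or $SO(V)$.
\end{theorem}

These results fall short of a First Fundamental Theorem for all simple groups.
For $F_4$, $E_6$, $E_7$, $E_8$ and the higher spin representations we prove only
the negative statements contained in Theorems~\ref{cartan} and~\ref{converse}. We
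determine the syzygies of ${\cal M}$ only for $l\leq2$.

\section{Proof of Theorem 1.}\label{pf}

We start from the covariants of $SO(V)$ and descend to $G$ by means of a
branching algebra. Let $A\subseteq\kk[W]^U$ be the subalgebra generated by
${\cal M}$. It is stable under $GL_l$. To prove $A=\kk[W]^U$ we may assume
$l\geq n$, since the other cases follow by setting some vectors equal to zero.

Lift $G$ to $\tG=Spin(V)$, and choose a maximal unipotent subgroup and a maximal
torus of $\tG$ containing $U$ and $T$. Call the former $\tU$. Let $\tR(\Lambda)$
be the simple $\tG$-modules and $\varpi_i$ the fundamental weights, with
$\tR(\varpi_1)=V$. For $n=8$ we number the half-spin modules so that $G$ fixes a
nonzero vector of $\tR(\varpi_4)$.

By a {\it column of length $j$} we mean a highest vector $h\in\wedge^jV^*$ for
$\tG$, taken up to a scalar. Every column is a product of linear forms, one of
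which is $\xi$. We call it {\it short} if $j\leq n-3$. The short columns have the
following weights:
$$\begin{array}{c|ccccc}
j&1&2&3&4&5\\ \hline
n=7&\varpi_1&\varpi_2&2\varpi_3&2\varpi_3&\\
n=8&\varpi_1&\varpi_2&\varpi_3+\varpi_4&2\varpi_3,\ 2\varpi_4&\varpi_3+\varpi_4
\end{array}$$
Let $D_h$ be the span of the polynomials $h(x_{i_1},\dots,x_{i_j})$. Let
$N\subseteq\kk[W]$ be the ideal generated by all $Q(x_i,x_k)$. We use two known
facts.

\noindent$\bullet$ The algebra $\kk[W]^{\tU}$ is generated by the $Q(x_i,x_k)$
and the spaces $D_h$ (\cite[Theorem~1]{sh}).

\noindent$\bullet$ The multiplicity space of the $GL_l$-type $\nu$ in $\kk[W]/N$
is the $O(V)$-module $[\nu]$ of traceless tensors of symmetry $\nu$ (Weyl; see
\cite[Chapter~10]{gw}). For a hook $\nu=(r,1^{j-1})$ with $j<n$, this is the sum
of the modules $\tR((r-1)\varpi_1+\Lambda)$, where $\Lambda$ runs over the
weights of the columns of length $j$.

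\vspace{0.2cm}

We first dispose of the long columns. Put $\omega=\omega_3$ in case A) and
$\omega=\omega_4$ in case B), so that $\omega$ has degree $n-4$. With $*$ the
Hodge operator, $u\mapsto *(\omega\wedge u)$ is a nonzero $G$-endomorphism of
$\wedge^2V^*=R(\varphi_1)\oplus R(\varphi_2)$. Its trace is zero, because
$u\wedge u=0$ for decomposable $u$. So both its eigenvalues are nonzero. Hence
$\omega\wedge\wedge^2V^*=\wedge^{n-2}V^*$, and every alternating form of degree
at least $n-2$ is divisible by $\omega$.

Let $I$ be the ideal generated by $N$ and by all values on the $x_i$ of
alternating forms of degree at least $n-2$. It is stable under $\tG\times GL_l$.
It lies in the ideal generated by the polarizations of $Q$ and $\omega$, which
are $G$-invariants belonging to $A$. Taking $U$-invariants is exact on
$G$-modules, so $I^U\subseteq A_+\kk[W]^U$. By induction on the degree, it is
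therefore enough to prove that
\begin{equation}\label{goal}
A\to B^U\ \mbox{ is surjective, where } B=\kk[W]/I .
\end{equation}

Consider the ring ${\cal R}=\kk[\tG/\tU]=\bigoplus_\Lambda\tR(\Lambda)$, whose
multiplication is the Cartan product, and its subring ${\cal B}={\cal R}^U$. An
element of $\tR(\Lambda)^U$ of $T$-weight $\chi$ is said to have {\it biweight}
$(\Lambda;\chi)$.

\begin{lemma}\label{branch}
The algebra ${\cal B}$ is generated by seven elements with the following
biweights:
$$\begin{array}{c|cc}
&\mbox{\rm A)}&\mbox{\rm B)}\\ \hline
a&(\varpi_1;\varphi_1)&(\varpi_1;\varphi_3)\\
b&(\varpi_2;\varphi_2)&(\varpi_2;\varphi_2)\\
c&(\varpi_2;\varphi_1)&(\varpi_2;\varphi_1)\\
d&(\varpi_3;\varphi_1)&(\varpi_4;\varphi_1)\\
e&(\varpi_3;0)&(\varpi_4;0)\\
f&(\varpi_1+\varpi_2;\varphi_2)&(\varpi_3;\varphi_3)\\
g&(\varpi_1+\varpi_3;\varphi_2)&(\varpi_1+\varpi_3;\varphi_2)
\end{array}$$
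\end{lemma}

Case A) of this lemma is the branching law of McGovern \cite{mcg}, and case B) is
the Gelfand--Tsetlin rule. We include a proof in Section~\ref{lemmas}.

Choose highest vectors in the $\tR(\Lambda)\subseteq{\cal R}$ compatibly with
products. Let $H\in B^{\tU}$ have weight $\Lambda$. There is a unique $\tG$-map
$\tR(\Lambda)\to B$ sending the highest vector to $H$; denote by $u\circ H$ the
image of $u$. If $u',H'$ correspond to a weight $\Lambda'$, then
\begin{equation}\label{contr}
(u\circ H)(u'\circ H')\equiv(uu')\circ(HH')
\end{equation}
modulo the $\tG$-isotypic components with highest weight below
$\Lambda+\Lambda'$. This is the filtration used by Popov in \cite{po}.

For a nonempty multiset $\sigma$ of short columns, let
$D_\sigma\subseteq B^{\tU}$ be the image of the product of the spaces $D_h$,
$h\in\sigma$. By Shmel'kin's theorem and Lemma~\ref{branch}, $B^U$ is spanned by
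the constants and the spaces $u\circ D_\sigma$, where $u$ is a monomial in
$a,\dots,g$ lying in $\tR(\Lambda)$ and $\Lambda$ is the total weight of
$\sigma$. Call such a pair $(u,\sigma)$ {\it indecomposable} if it is not the
product of two such pairs. By (\ref{contr}) and induction on the height of
$\Lambda$, the algebra $B^U$ is generated by the spaces $u\circ D_\sigma$ of the
indecomposable pairs.

These pairs are easy to list. A factor $a$, $b$ or $c$ of $u$ can be split off
with one column of length 1 or 2. In case A), a factor $f$ can be split off with
one column of each of these lengths. Suppose $u$ has no such factors. Then
$\sigma$ has a column of length at least 3, whose weight is a sum of two spinor
weights. Each factor of $u$ contributes exactly one spinor weight to $\Lambda$.
So this column can be split off with two suitable factors of $u$, together with
one column of length 1 for each $g$ among them.

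Thus in an indecomposable pair $\sigma$ consists of one column $h$, of some
length $j$, and $r-1\leq2$ further columns of length 1. The space $D_\sigma$ is a
quotient of $\wedge^j\kk^l\otimes S^{r-1}\kk^l$. For $r\geq2$, the summand of
type $(r-1,1^j)$ maps to zero because $\xi\wedge h=0$. Hence $u\circ D_\sigma$ is
zero or a simple $GL_l$-module of type $(r,1^{j-1})$.

The tables give, for each $(r,j)$, the monomials $u$ and their weights $\chi$.
The weights are sorted according to whether or not ${\cal M}$ has an element of
that weight and type.
$$\begin{array}{c|c|c|c}
\mbox{A) }(r,j)&u&\chi\mbox{ in }{\cal M}&\mbox{other }\chi\\ \hline
(1,1)&a&\varphi_1&\\
(1,2)&c,\ b&\varphi_1,\ \varphi_2&\\
(1,3)&e^2,\ de,\ d^2&0,\ \varphi_1&2\varphi_1\\
(1,4)&e^2,\ de,\ d^2&0&\varphi_1,\ 2\varphi_1\\
(2,2)&f&\varphi_2&\\
(2,3)&ge,\ gd&\varphi_2&\varphi_1+\varphi_2\\
(2,4)&ge,\ gd&&\varphi_2,\ \varphi_1+\varphi_2\\
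(3,3),\ (3,4)&g^2&&2\varphi_2
\end{array}$$
$$\begin{array}{c|c|c|c}
\mbox{B) }(r,j)&u&\chi\mbox{ in }{\cal M}&\mbox{other }\chi\\ \hline
(1,1)&a&\varphi_3&\\
(1,2)&c,\ b&\varphi_1,\ \varphi_2&\\
(1,3)&fe,\ fd&\varphi_3&\varphi_1+\varphi_3\\
(1,4)&e^2,\ de,\ d^2,\ f^2&0,\ \varphi_1&2\varphi_1,\ 2\varphi_3\\
(1,5)&fe,\ fd&&\varphi_3,\ \varphi_1+\varphi_3\\
(2,3)&ge,\ gd&\varphi_2&\varphi_1+\varphi_2\\
(2,4)&gf&&\varphi_2+\varphi_3\\
(2,5)&ge,\ gd&&\varphi_2,\ \varphi_1+\varphi_2\\
(3,4)&g^2&&2\varphi_2
\end{array}$$

For each $(r,j)$ in the tables, the $G$-module $[r,1^{j-1}]$ is multiplicity
free. This is immediate for $r=1$. For $r\geq2$, Lemma~\ref{branch} shows that
its $U$-invariants are spanned by the following monomials, whose $T$-weights are
distinct:

\noindent$\bullet$ in case A), $ab,ac,f$ for $j=2$, and
$a^{r-1-i}g^id^se^{2-i-s}$ for $j=3,4$;

\noindent$\bullet$ in case B), $a^{r-1-i}g^if^{1-i}d^se^{1-s}$ for $j=3,5$, and
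$a^{r-1-i}g^if^{2-i}$, $a^{r-1}d^se^{2-s}$ for $j=4$.

\noindent So the elements of weight $\chi$ and type $(r,1^{j-1})$ in
$(\kk[W]/N)^U$ form a single simple $GL_l$-module. Therefore (\ref{goal}) follows
from the next lemma.

\begin{lemma}\label{hooks}
The polynomials listed in {\rm A)} and {\rm B)}, other than $Q(x_1,x_1)$, do not
belong to $N$. For each entry $\chi$ in the last column of the tables, $A$
contains a $GL_l$-highest vector of weight $\chi$ and type $(r,1^{j-1})$ that
does not belong to $N$.
\end{lemma}

It remains to check minimality, now for arbitrary $l$. Suppose that a product of
two covariants of positive degree has weight zero or a fundamental weight. Then
one factor is an invariant. We already know that the invariants are generated by
the polarizations of $Q$, $\omega_4$ and, in case A), $\omega_3$. So if the
product has degree at most 4, it lies in $N$, with one exception: in case A) it
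may have degree 4 and weight $\varphi_1$. No element of ${\cal M}$ has this
degree and weight. By Lemma~\ref{hooks}, the listed polynomials other than
$Q(x_1,x_1)$ are indecomposable. So is $Q(x_1,x_1)$, as there are no linear
invariants.

The listed polynomials have distinct pairs (weight, type). Hence the simple
$GL_l$-modules that they generate are linearly independent modulo decomposable
elements. This proves Theorem~\ref{generators}, subject to the two lemmas.$\Box$

\section{Proof of Lemmas~\ref{branch} and~\ref{hooks}.}\label{lemmas}

We denote by $\alpha,\beta$ the short and the long simple root of $G_2$. For
$Spin_7$ we use the standard basis $\varepsilon_1,\varepsilon_2,\varepsilon_3$,
so that $\varphi_1=\varepsilon_1$, $\varphi_2=\varepsilon_1+\varepsilon_2$ and
$\varphi_3=\frac12(\varepsilon_1+\varepsilon_2+\varepsilon_3)$.

Let $v\in V$ be the lowest weight vector with $\xi(v)=1$. The closed $G$-orbit in
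${\bf P}(V)$ has dimension $n-2$, so it is the whole quadric of isotropic lines.
The orbit of the line $\kk v$ under $U$ is the open subset $\xi\neq0$ of this
quadric.

\vspace{0.2cm}

{\it Proof of Lemma~\ref{branch}.}

In case B), regard $\tR(\varpi_4)$ as the vector representation of $Spin_8$. By
the Gelfand--Tsetlin rule (\cite[Chapter~8]{gw}), the restrictions to $G$ are
multiplicity free. The biweights $(\lambda;\mu)$ that occur are those for which
$$\lambda_1-\mu_1,\ \ \mu_1-\lambda_2,\ \ \lambda_2-\mu_2,\ \ \mu_2-\lambda_3,\ \
\lambda_3-\mu_3,\ \ \mu_3-\lambda_4,\ \ \mu_3+\lambda_4$$
are nonnegative integers. They form a free monoid, whose basis is the list in the
lemma. Since ${\cal B}$ is a domain, the assertion follows.

In case A), the elements $a,\dots,g$ exist because the $Spin_7$-modules of
dimensions $7,21,8,105,48$ restrict to $G_2$ as
$$7,\qquad14+7,\qquad7+1,\qquad64+27+14,\qquad27+14+7 .$$
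Let ${\cal B}'$ be the subalgebra that they generate. We first show that
${\cal B}[a^{-1}]={\cal B}'[a^{-1}]$.

The ring ${\cal R}$ consists of the sections of line bundles on the flag variety
of $\tG$. This variety fibres over the quadric, the fibre being the flag variety
of $Spin_5$, and $a$ is the section $\xi$. The stabilizer of $v$ in $U$ is the
root subgroup $U_\beta$. So restriction to the fibre over $\kk v$ identifies
${\cal B}[a^{-1}]$ with ${\cal R}_5^{U_\beta}[a,a^{-1}]$, where ${\cal R}_5$ is
the analogue of ${\cal R}$ for $Spin_5$.

The root $SL_2$ of $\beta$ acts on $v^\perp/\kk v$ as $2+2+1$. Hence it is one
factor of $Spin_4=SL_2\times SL_2\subseteq Spin_5$. By the Gelfand--Tsetlin rule,
the algebra of $Spin_4$-highest vectors in ${\cal R}_5$ is generated by those in
the two fundamental modules. Applying the second factor $SL_2$, we see that
${\cal R}_5^{U_\beta}$ is generated by the $U_\beta$-invariants in these two
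modules. Each of them contributes a space of dimension 3. The triples $ab,ac,f$
and $ad,ae,g$ are linearly independent, so they restrict to bases of these two
spaces. Thus ${\cal B}[a^{-1}]={\cal B}'[a^{-1}]$.

It remains to show that ${\cal B}'\cap a{\cal B}=a{\cal B}'$. The ring
${\cal R}$ is factorial, hence so is ${\cal B}$. The element $a$ is prime and
divides none of $b,\dots,g$.

The monomials $abe$, $cg$, $df$ are linearly dependent. Otherwise, together with
$abd$, $acd$, $bg$, $ace$, $ef$, they would generate a $G$-submodule of dimension
$$3\cdot64+189+77+77+27+14=576$$
in the 512-dimensional module $\tR(\varpi_1+\varpi_2+\varpi_3)$. The relation
involves $cg$, since $a$ does not divide $df$. So ${\cal B}'/a{\cal B}'$ is
spanned by the monomials in $b,\dots,g$ that are not divisible by $cg$.

The only linear relation among the biweights of $b,\dots,g$ says that $cg$ and
$df$ have the same biweight. Hence these monomials have distinct biweights. None
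of them is divisible by $a$ in ${\cal B}$, so they are linearly independent in
${\cal B}/a{\cal B}$. Therefore ${\cal B}'\cap a{\cal B}=a{\cal B}'$ and
${\cal B}'={\cal B}$.$\Box$

\vspace{0.3cm}

{\it Proof of Lemma~\ref{hooks}.}

Call $F(x;y_1,\dots,y_{j-1})$ a {\it hook form} of shape $(r,j)$ if it is
homogeneous of degree $r\geq1$ in $x$, is alternating multilinear in the $y_i$,
and vanishes whenever some $y_i$ equals $x$. Then $F(x_1;x_2,\dots,x_j)$ is a
$GL_l$-highest vector of type $(r,1^{j-1})$. All the listed polynomials other
than $Q(x_1,x_1)$ arise in this way.

Multiply hook forms by taking the exterior product in the $y_i$. The product of
hook forms of shapes $(r,j)$ and $(r',j')$ is a hook form of shape
$(r+r',j+j'-1)$. If both factors give elements of $A$, so does the product,
because $A$ is stable under $GL_l$.

Define the {\it value} $\overline F$ as the alternating form on $v^\perp/\kk v$
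induced by $F(v;\cdot)$. The value of a product is the exterior product of the
values. We need three properties.

\vspace{0.1cm}

(i) {\it If $F(x_1;x_2,\dots,x_j)\in N$, then $\overline F=0$.} Write this
polynomial as a sum of multihomogeneous terms $Q(x_i,x_k)F_{ik}$ and alternate it
in $x_2,\dots,x_j$. The terms with $i,k\geq2$ disappear, being symmetric in
$x_i,x_k$. The others vanish when $x_1=v$ and $x_2,\dots,x_j\in v^\perp$.

(ii) {\it A highest vector $u\in\wedge^jV^*$ for $G$, with $1\leq j<n$, has
$\overline u\neq0$.} Suppose not. The set $TUv$ is dense in the isotropic cone,
so $u(x,y_1,\dots,y_{j-1})=0$ for all isotropic $x$ and all $y_i\in x^\perp$. The
forms with this property make up a proper $O(V)$-submodule of the simple
$O(V)$-module $\wedge^jV^*$. Hence $u=0$, a contradiction.

(iii) {\it Let $u\in\wedge^jV^*$ be a highest vector of weight $\chi$, expanded
in a weight basis of $V^*$. The set of monomials occurring in $u$ is stable under
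the stabilizer of $\chi$ in the Weyl group.} Indeed, a representative of such an
element multiplies $u$ by a scalar, and it permutes the weight lines of $V^*$.

\vspace{0.1cm}

The weight basis of $V^*$ consists of $\xi$, a lowest vector $\xi^-$, and the
following coordinates on $v^\perp/\kk v$. In case A) they are $\eta_1,\eta_2$ of
weights $\alpha,\alpha+\beta$, then $\zeta_1,\zeta_2$ of the opposite weights,
and $\theta$ of weight $0$; here $\eta=\eta_2$. In case B) they are $\eta_i$ of
weight $\varphi_3-\varepsilon_i$ and $\zeta_i$ of the opposite weight,
$i=1,2,3$; here $\eta=\eta_3$.

Put $p=\xi(\{x,y,z\})$, and in case A) put $\gamma=\xi(x\times y)$. These forms
are nonzero because $V$ is simple. The form $q$ is nonzero too. Indeed, write
$\gamma(x,y)=Q(\Gamma x,y)$ with $\Gamma\in\mathfrak{so}(V)$. Then $q$ is a
nonzero multiple of $\Gamma\cdot\omega_4$. The annihilator of $\omega_4$ is a
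proper $G$-submodule of $\mathfrak{so}(V)={\rm Lie}\,G\oplus R(\varphi_1)$
containing ${\rm Lie}\,G$, so it does not contain $\Gamma$.

The next table lists the monomials that occur in the values, with coefficients
suppressed.
$$\begin{array}{c|c|c}
&\mbox{A)}&\mbox{B)}\\ \hline
[x,y]&\eta_2&\eta_3\\
\gamma&\theta&\zeta_1\\
p&\eta_1\zeta_1,\ \eta_2\zeta_2&\eta_1\zeta_1,\ \eta_2\zeta_2,\ \eta_3\zeta_3\\
\omega_3&\zeta_1\zeta_2&\\
\omega_4&\theta\zeta_1\zeta_2&\zeta_1\zeta_2\zeta_3\\
q&&\zeta_1\eta_2\zeta_2,\ \zeta_1\eta_3\zeta_3\\
{[x,x\times y]}&\zeta_1&\\
{[x,\{x,y,z\}]}&\theta\zeta_1&\zeta_1\zeta_2
\end{array}$$
In the first six rows these are all the monomials of the required degree and
weight. At least one of them occurs by (ii). Then all of them occur by (iii),
applied to the reflection in $\beta$ in case A) and to permutations of the
$\varepsilon_i$ in case B).

For the last two rows, note that $[v,u]=\eta(u)$. Hence these values are the
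contractions of $\overline\omega_3$ and $\overline\omega_4$ with the vector that
$Q$ associates to $\eta$. This contraction deletes $\zeta_2$ in case A) and
$\zeta_3$ in case B). The value of $\xi$ is $1$. By (i), the first assertion of
the lemma follows.

Consider the remaining entries with $r\geq2$. Each is obtained by multiplying the
hook form $[x,y]$ by a second factor:
$$\begin{array}{c|c|c|c}
&(r,j)&\chi&\mbox{second factor}\\ \hline
\mbox{A)}&(2,3)&\varphi_1+\varphi_2&\gamma\\
&(2,4)&\varphi_2,\ \ \varphi_1+\varphi_2&\omega_3,\ \ p\\
&(3,3)&2\varphi_2&[x,x\times y]\\
&(3,4)&2\varphi_2&[x,\{x,y,z\}]\\ \hline
\mbox{B)}&(2,3)&\varphi_1+\varphi_2&\gamma\\
&(2,4)&\varphi_2+\varphi_3&p\\
&(2,5)&\varphi_2,\ \ \varphi_1+\varphi_2&\omega_4,\ \ q\\
&(3,4)&2\varphi_2&[x,\{x,y,z\}]
\end{array}$$
The value of $[x,y]$ is $\eta$, and the value of each second factor has a
monomial not containing $\eta$. So the product has nonzero value, and by (i) it
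does not lie in $N$.

For the remaining entries with $r=1$ we take the ordinary exterior products
$$\mbox{A)}\ \ \xi\wedge\gamma,\ \ \xi\wedge\omega_3,\ \ \gamma\wedge\gamma;\qquad
\mbox{B)}\ \ \xi\wedge\gamma,\ \ \gamma\wedge\gamma,\ \ \xi\wedge p,\ \
\xi\wedge\omega_4,\ \ \xi\wedge q .$$
They lie in $A$ and have the required degrees and weights. By (ii) and (i), it is
enough to see that they are nonzero.

The Weyl group contains $-1$. So by (iii), $\omega_3$ contains the monomial
$\xi^-\eta_1\eta_2$ in case A), and $\omega_4$ contains $\xi^-\eta_1\eta_2\eta_3$
in case B). The forms $\gamma$ in case A) and $p$ in case B) are obtained from
these by the contraction that deletes $\xi^-$. So they contain $\eta_1\eta_2$ and
$\eta_1\eta_2\eta_3$ respectively.

In case B), the reflection in $\varepsilon_3$ fixes $\varphi_1$. It interchanges
the lines of $\xi$ and $\eta_3$, of $\zeta_1$ and $\eta_2$, and of $\zeta_2$ and
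$\eta_1$. Since $\gamma$ contains $\xi\zeta_1$ and $q$ contains
$\xi\zeta_1\eta_2\zeta_2$, they also contain $\eta_2\eta_3$ and
$\zeta_1\eta_1\eta_2\eta_3$ respectively.

Thus each form multiplied by $\xi$ above has a monomial free of $\xi$. Finally,
$\gamma$ consists of exactly two monomials: $\xi\theta$ and $\eta_1\eta_2$ in
case A), and $\xi\zeta_1$ and $\eta_2\eta_3$ in case B). They have no common
factor, so $\gamma\wedge\gamma\neq0$.$\Box$

\section{Other groups.}\label{other}

Now $G\subseteq GL(V)$ is any nontrivial connected semisimple irreducible group,
and $\lambda$ is the highest weight of $V^*$.

\vspace{0.2cm}

{\it Proof of Theorem~\ref{cartan}.}

For the five families, the dominant weights of $G$ form a free monoid. By
\cite[Theorem~1]{sh} and Theorem~\ref{generators}, the algebra $\kk[W]^U$ has
generators whose weights are zero or belong to the basis of this monoid. This
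gives $M_\chi M_{\chi'}=M_{\chi+\chi'}$.

Conversely, assume these equalities. As in \cite{sh}, we compare minimal degrees
with the weight polytope. Let $m(\chi)$ be the least $m$ such that $R(\chi)$
occurs in $(V^*)^{\otimes m}$. It is finite for every dominant weight of $G$,
since $V$ is faithful and $G\subseteq SL(V)$. For large $l$ it is the least
degree of a nonzero element of $M_\chi$. Hence $m$ is additive.

Let $\Pi$ be the convex hull of the weights of $V^*$, and put
$\|\chi\|=\min\{t\geq0\mid\chi\in t\Pi\}$. Clearly $m(\chi)\geq\|\chi\|$. On the
other hand, for $\chi\neq0$ some positive multiple $k\chi$ is a sum of
$k\|\chi\|$ extremal weights of $V^*$. By the theorem of Kumar and Mathieu
\cite{ku,ma}, a sum of extremal weights of two simple modules is an extremal
weight of a summand of their tensor product. Applying it repeatedly gives
$m(k\chi)\leq k\|\chi\|$. By additivity,
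\begin{equation}\label{gauge}
m(\chi)=\|\chi\|\quad\mbox{for all dominant weights $\chi$ of $G$.}
\end{equation}
We draw two conclusions from (\ref{gauge}).

First, a nonzero dominant weight $\mu$ of $V^*$ has $\|\mu\|\leq1$. So $m(\mu)=1$
and $\mu=\lambda$. Thus the nonzero weights of $V^*$ form one orbit of the Weyl
group.

Second, $\|\cdot\|$ is linear on the Weyl chamber. Let $\ell_i(\chi)$ be the
coefficient of the simple root $\alpha_i$ in $\chi$. On the chamber we have
$\|\chi\|=\max_i\ell_i(\chi)/\ell_i(\lambda)$. So there is one index $i_0$ at
which the maximum is attained for every $\chi$. In particular $\ell_{i_0}$ is
positive on all fundamental weights, so $G$ is simple.

Suppose the rank is at least 2. Let $i$ be an end of the Dynkin diagram such that
$\lambda$ is not a multiple of $\varphi_i$. The diagram without $i$ is connected,
and $\lambda$ does not vanish on it. So there are positive $c_j$ for which
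$\chi=\lambda-\sum_{j\neq i}c_j\alpha_j$ is a positive multiple of $\varphi_i$.
For this $\chi$ the maximum is attained only at $i$, whence $i=i_0$.
Consequently the diagram has exactly two ends, and $\lambda$ is a multiple of the
fundamental weight at one of them.

By the first conclusion, $\lambda$ is minuscule or is the highest short root.
Apart from the groups named in the theorem, this leaves $Spin_{2r+1}$ with
$r\geq4$ in its spin module, and $F_4$ in its module of dimension 26. We exclude
both.

For the spin module, $V^*\otimes V^*=\bigoplus_{j=0}^r\wedge^j\kk^{2r+1}$. Hence
$M_{\varphi_1}$ has no elements of degree below 2, and it has one bilinear
element in each pair of vectors. The part of $M_{\varphi_1}M_{\varphi_1}$ that is
multilinear in $x_1,\dots,x_4$ therefore has dimension at most 3. But
$R(2\varphi_1)$ occurs in $\wedge^j\kk^{2r+1}\otimes\wedge^j\kk^{2r+1}$ for each
$j=1,\dots,r$. So the corresponding part of $M_{2\varphi_1}$ has dimension at
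least $r\geq4$.

For $F_4$ we use the standard decompositions, in which simple modules are denoted
by their dimensions:
$$\wedge^2V^*=52+273,\qquad\wedge^3V^*=273+1053+1274,$$
$$\wedge^4V^*=324+1053+1053'+4096+8424 .$$
Here $324=R(2\lambda)$, so $M_{2\lambda}$ contains a nonzero alternating 4-form.
Suppose that it lies in $M_\lambda M_\lambda$. Taking multilinear parts and
alternating, we would write it as a sum of exterior products of alternating forms
of weight $\lambda$, with degrees $1,3$ or $2,2$. This is impossible, since
$R(\lambda)$ occurs neither in $\wedge^2V^*$ nor in $\wedge^3V^*$.$\Box$

\vspace{0.3cm}

{\it Proof of Theorem~\ref{converse}.}

The three classical series have the stated property by \cite[Theorem~1]{sh}.
Conversely, assume the property. For $l=1$ it says that $\kk[V]^U$ is generated
by invariants and one linear form. Hence
$$S^2V^*=R(2\lambda)\oplus(S^2V^*)^G ,$$
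and the last summand has dimension at most 1. By Kostant's theorem, the closed
$G$-orbit in ${\bf P}(V)$ is the zero set of the $G$-complement of $R(2\lambda)$
in $S^2V^*$. So $G$ is transitive on ${\bf P}(V)$ or on a smooth quadric.

By Onishchik's classification \cite{on}, $G$ is $SL(V)$ or $Sp(V)$ in the first
case, and $SO(V)$, $G_2$ or $Spin_7$ in the second. For the last two groups,
Theorem~\ref{generators} provides an indecomposable covariant of type $(2,1,1)$
and nonzero weight. It does not lie in the algebra generated by invariants and
alternating multilinear covariants.$\Box$

\vspace{0.2cm}

{\bf Remark.} Theorem~\ref{generators} gives the syzygies when $l\leq2$. The
transcendence degree of $\kk[W]^U$ is at least $\dim W-\dim U$. For $l=2$ and
$G=Spin_7$ this bound is 7, and ${\cal M}$ has 7 elements. So the covariants form
a polynomial ring. For $l=2$ and $G=G_2$ the bound is 8, and ${\cal M}$ has 9
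elements. The ideal of syzygies is then generated by the irreducible relation
$$\xi(x_1)[x_2,x_1\times x_2]-\xi(x_2)[x_1,x_1\times x_2]
+\xi(x_1\times x_2)[x_1,x_2]=0 .$$
For $l=1$, both algebras are freely generated by $\xi(x_1)$ and $Q(x_1,x_1)$.

\end{document}
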